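# Milnor Monodromy of Line Arrangements and Hodge Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the Milnor fibre of an arrangement of complex projective lines which are not all concurrent. We show that a monodromy eigenspace $H^1(F,\mathbb C)_\lambda$ has Hodge type $(0,1)$ if $\operatorname{Im}\lambda>0$ and type $(1,0)$ if $\operatorname{Im}\lambda<0$. We also show that a primitive fifth root of unity is at most a simple eigenvalue. This reduces the Papadima–Suciu conjecture on the orders of the eigenvalues to one case, which remains open.

## §0. Introduction

Let $\mathcal A$ be a set of $n$ lines in $\mathbb{CP}^2$ without a common point, and let $f$ be the product of their equations. The affine surface $F=\{f=1\}\subset\mathbb C^3$ is the *Milnor fibre* of $\mathcal A$, and multiplication by $e^{2\pi i/n}$ is its *monodromy*. For $\lambda\ne1$ the eigenspace $H^1(F)_\lambda\subset H^1(F,\mathbb C)$ is known to be pure of weight one [BDS], so that
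$$H^1(F)_\lambda=H^{1,0}(F)_\lambda\oplus H^{0,1}(F)_\lambda .$$

Papadima and Suciu [PS, Conjecture 1.9] predicted the following. We use the formulation of [XYZ, Conjecture 1.2].

**Papadima–Suciu Conjecture.** *If the order of $\lambda$ is a prime power $N\ge5$, then $H^1(F)_\lambda=0$.*

Xie, Yu and Zheng [XYZ] proved this vanishing for all orders $N\ge6$, and for $N=5$ when the lines are real. Their argument combines the Hodge index theorem with inequalities of Hirzebruch type. It does not reach $N=5$ for complex lines.

A pencil with five members which are reduced unions of lines would give an eigenvalue of order five and multiplicity three. Apart from concurrent lines, such pencils do not exist, by work of Stipins and Yuzvinsky (see [Yu]). An eigenvalue might, however, come from a pencil whose special members also contain other curves, or from no pencil at all. This leaves two questions.

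**Problem 1.** *Which Hodge types occur in $H^1(F)_\lambda$ for non-real $\lambda$?*

**Problem 2.** *How large can $H^1(F)_\lambda$ be when $\lambda$ has order five?*

The answer to the first is

**Theorem 1.** *If $\operatorname{Im}\lambda>0$, then $H^{1,0}(F)_\lambda=0$. Thus $H^1(F)_\lambda$ has type $(0,1)$ when $\operatorname{Im}\lambda>0$ and type $(1,0)$ when $\operatorname{Im}\lambda<0$.*

The new case is $\lambda=e^{4\pi i/5}$. The other cases follow from [XYZ] and from the bound on the number of invariant lines of a foliation used in [Pe] and [PY]. We include their short proofs. For the second problem we obtain

**Theorem 2.** *If $\lambda$ has order five, then $\dim H^1(F)_\lambda\le1$.*

The conjecture asks for $0$ in place of $1$, and we do not prove this. The one case left open is described at the end of §7.

Theorem 1 can be read as a vanishing theorem on the plane. Let $m_p$ be the number of lines of $\mathcal A$ through a point $p$, and let $\mathfrak m_p$ be the ideal of $p$.

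**Corollary.** *Let $0<j<n/2$, and put $\mathcal J_j=\bigcap_p\mathfrak m_p^{\lfloor jm_p/n\rfloor-1}$, where non-positive powers are omitted. Then $H^1(\mathbb{CP}^2,\mathcal J_j(j-3))=0$.*

Nadel's theorem gives this only in degrees $\ge j-2$. The range is sharp, since the statement fails for the Hesse arrangement and $j=n/2$.

The paper is arranged as follows. Sections 1 and 2 collect facts on holomorphic 1-forms on cyclic coverings of the plane. In §3 we prove an inequality for an arrangement divided into classes. In §4 a residue computation shows that certain exterior products of 1-forms vanish, so that a counterexample to either theorem would come from a pencil. These pencils are excluded in §5. Theorem 1 is deduced in §6 and Theorem 2 in §7.

## §1. Holomorphic 1-forms on cyclic coverings

We fix the following notation.

- A *vertex* is a point $p$ with $m_p\ge2$.
- $X$ is the blow-up of $\mathbb{CP}^2$ at all vertices.
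- $H$ is the class of a line, $E_p$ is the exceptional curve over $p$, and $L_\ell$ is the proper transform of $\ell\in\mathcal A$.
- $N>1$ is a divisor of $n$, and $Y'$ is the normalization of $X$ in the cyclic extension $w^N=f$.
- $Y$ is the minimal resolution of $Y'$, and $q:Y\to X$ is the projection.

The surface $Y'$ has only cyclic quotient singularities, so $Y\to Y'$ contracts only rational curves. The group $\mu_N$ acts on $Y$ by multiplying $w$.

**Definition** (*the space $V_a$*). Let $a=j/N$ with $0<j<N$ and $\gcd(j,N)=1$. We denote by $V_a$ the space of holomorphic 1-forms on $Y$ on which $\mu_N$ acts as it does on $w^{-j}$.

**Lemma 1.1.** *For $\lambda=e^{2\pi ia}$ we have $H^{1,0}(F)_\lambda\simeq V_a$ and $H^{0,1}(F)_\lambda\simeq\overline{V_{1-a}}$.*

*Proof.* This is known; compare [BDS] and [XYZ, §§2–3]. The preimage $Y^\circ\subset Y$ of the complement of $\mathcal A$ is $F/\mu_{n/N}$, and the monodromy multiplies $w^{-j}$ by $\lambda$. The covering is totally ramified along every $L_\ell$, and every $E_p$ meets some $L_\ell$. It follows that each component of $Y\setminus Y^\circ$ is $\mu_N$-invariant. By the Gysin sequence, $H^1(Y)\to H^1(Y^\circ)$ is an isomorphism on all non-trivial eigenspaces. ∎

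**Lemma 1.2.** *Let $0\ne\alpha\in V_a$.*

1. *We have $\alpha=\omega/f^a$, where $\omega\in H^0(\mathbb{CP}^2,\Omega^1(an))$ restricts to zero on every line of $\mathcal A$.*
2. *Let $x,y$ be affine coordinates centred at a point $p$ with $m=m_p\ge1$, and let $f_p$ be the product of the lines through $p$. Up to a holomorphic unit,*
$$\omega=A\,(x\,dy-y\,dx)+(1-a)\,\psi\,df_p+f_p\,d\psi .\tag{1}$$
*Here $\psi$ is holomorphic and $A$ is homogeneous of degree $am-2$. In particular, $A=0$ unless $N\mid m$.*
3. *Every line of $\mathcal A$ is invariant for the foliation obtained by dividing $\omega$ by the common factor of its coefficients.*

*Proof.* (1) Near a general point of a line $x=0$, the surface $Y$ has coordinates $(t,y)$ with $t^N=x$. The form $t^{-j}(P\,dx+Q\,dy)$ is holomorphic exactly when $P$ is regular and $Q$ is divisible by $x$. Outside $\mathcal A$ the covering is unramified.

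(2) Write $\alpha=\sum_i\omega_i/f_p^a$, where $\omega_i$ has homogeneous coefficients of degree $i-1$. Each summand is closed, since $\alpha$ is closed. Let $\iota$ be contraction with $x\partial_x+y\partial_y$. Cartan's formula gives
$$(i-am)\,\omega_i/f_p^a=d(\iota\omega_i/f_p^a).$$
By part (1), $\iota\omega_i=f_p\psi_i$ with $\deg\psi_i=i-m$.

If $i<m$, then $\iota\omega_i=0$. So $\omega_i$ is a multiple of $x\,dy-y\,dx$, and it vanishes unless $i=am$. The remaining summands add up to $d(f_p^{1-a}\psi)$, where $\psi=\sum_{i\ge m}\psi_i/(i-am)$.

(3) Apply (2) with $f_p=x$, and write $\psi=x^s\psi_1$ with $x\nmid\psi_1$. Then $\omega/x^s=(1-a+s)\psi_1\,dx+x\,d\psi_1$. ∎

**Proposition–Example 1.3.** *For the twelve lines of the Hesse arrangement, $V_{1/2}\ne0$.*

*Proof.* These lines form four members of a pencil of cubics. Take the elliptic curve which doubly covers the base of the pencil and is branched at these four members, and pull back its holomorphic form. ∎

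## §2. The nef class of a 1-form

The next lemma is a version of the main observation of [XYZ].

**Lemma 2.1.** *If $V_a\ne0$, then $X$ carries a nef real class $H-\sum\xi_pE_p$ with $\xi_p\ge0$ such that $\xi_p=0$ unless $N\mid m_p$, and*
$$\sum_p m_p\xi_p=n,\qquad \sum_p\xi_p^2\le1 .$$
*In particular, $\sum_{N\mid m_p}m_p^2\ge n^2$.*

*Proof.* Take $0\ne\alpha\in V_a$. The functional $C\mapsto\int_{q^*C}i\,\alpha\wedge\bar\alpha$ is non-negative on curves and positive on $H$. After scaling, it is given by a nef class $H-\sum\xi_pE_p$. The square of a nef class is non-negative, so $\sum\xi_p^2\le1$.

If $N\nmid m_p$, then by Lemma 1.2 the form $\alpha$ is, near the preimage of $p$, the differential of a function vanishing on this preimage. Hence $\xi_p=0$.

All components of $q^*L_\ell$ are rational, so $\sum_{p\in\ell}\xi_p=1$. Summing over $\ell$ gives $\sum m_p\xi_p=n$. The last assertion follows by the Cauchy–Schwarz inequality. ∎

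**Lemma 2.2.** *If $N\ge5$ and $V_a\ne0$, then $m_p<n/2$ for every vertex $p$, and $n>10$.*

*Proof.* Suppose that $s=n-m_p\le n/2$. We have $s\ge1$, because the lines are not concurrent. Any other vertex $p'$ lies on at least $m_{p'}-1$ of the $s$ lines missing $p$. Therefore $\sum_{p'\ne p}(m_{p'}-1)(m_{p'}-2)\le s^2$.

For $m\ge5$ we have $m^2\le\frac{25}{12}(m-1)(m-2)$. Thus
$$\sum_{m_{p'}\ge5}m_{p'}^2\le(n-s)^2+\tfrac{25}{12}s^2<n^2,$$
contrary to Lemma 2.1. Finally, some vertex has multiplicity at least $5$, so $n>10$. ∎

## §3. An inequality for arrangements divided into classes

In this section we assume that $n>10$ and that $m_p<n/2$ for all $p$.

Let $\mathcal A=\mathcal A_1\sqcup\dots\sqcup\mathcal A_r$, where empty classes are allowed. Put $n_i=|\mathcal A_i|$, and let $m_{p,i}$ be the number of lines of $\mathcal A_i$ through $p$. Give each line $\ell\in\mathcal A_i$ a rational weight $c_\ell=c_i\in[\frac34,1]$, and put
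$$W_i=c_in_i,\qquad W=\sum W_i,\qquad M_{p,i}=c_im_{p,i},\qquad M_p=\sum_iM_{p,i}.$$

One line has weight less than $W/3$, and the lines through one point have total weight less than $2W/3$. So the lines form a stable weighted set of points in the dual plane. By the Kempf–Ness theorem [KN], there is a Hermitian metric on the space of linear forms for which
$$\sum_\ell c_\ell\,\pi_\ell=\tfrac W3\operatorname{Id},\tag{2}$$
where $\pi_\ell$ is the orthogonal projection onto the equation of $\ell$. We fix such a metric and put $\tau_{\ell\ell'}=\operatorname{tr}(\pi_\ell\pi_{\ell'})\ge0$.

**Definition** (*direction vectors at a vertex*). The lines through $p$ form a projective line with a Fubini–Study metric, that is, a round sphere. They therefore correspond to unit vectors $e_\ell\in\mathbb R^3$ with
$$\tau_{\ell\ell'}=\tfrac12(1+e_\ell\cdot e_{\ell'}).$$
We put $S_{p,i}=c_i\sum_{p\in\ell\in\mathcal A_i}e_\ell$ and $S_p=\sum_iS_{p,i}$. Note that $|S_{p,i}|\le M_{p,i}$.

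**Proposition 3.1.** *Let $B$ be a set of vertices containing every point at which two different classes meet, and let $t_1,\dots,t_r\in(0,1]$. Then*
$$\sum_{p\in B}\Big[M_p^2+3|S_p|^2+\sum_i\big((3t_i-1)M_{p,i}^2-6t_ic_iM_{p,i}-3(1-t_i)|S_{p,i}|^2\big)\Big]<2\sum_it_iW_i^2.\tag{3}$$

*Proof.* Consider the sum of $c_\ell c_{\ell'}\tau_{\ell\ell'}$ over all ordered pairs of lines, including equal ones. By (2) it equals $W^2/3$.

The pairs from different classes contribute
$$\tfrac12\sum_{p\in B}\Big(M_p^2+|S_p|^2-\sum_i(M_{p,i}^2+|S_{p,i}|^2)\Big).$$

Let $T_i$ be the contribution of the pairs inside $\mathcal A_i$. It is the trace of the square of a Hermitian $3\times3$ matrix of trace $W_i$, so
$$T_i\ge W_i^2/3 .$$
Keeping only equal pairs and pairs which meet in $B$, we also get
$$T_i\ge c_i^2n_i+\sum_{p\in B}\big(\tfrac12M_{p,i}^2+\tfrac12|S_{p,i}|^2-c_iM_{p,i}\big).$$

Combine these two bounds with coefficients $1-t_i$ and $t_i$, and drop the positive term $\sum t_ic_i^2n_i$. Counting pairs from different classes gives
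$$W^2-\sum_iW_i^2=\sum_{p\in B}\Big(M_p^2-\sum_iM_{p,i}^2\Big).$$
Substituting this and multiplying by $6$, we obtain (3). ∎

**Remark.** For one class and $t_1=1$, this is the balanced-metric argument for Langer's form [La] of Hirzebruch's inequality; see [dBP], and [DSW] for related scaling arguments. The additional input here is the bound $T_i\ge W_i^2/3$ for each class.

**Corollary 3.2.** *A set $B$ of vertices with $\sum_{p\in B}m_p^2\ge n^2$ contains a point with $m_p\le5$.*

*Proof.* Take one class with $c_1=t_1=1$. Then (3) gives $\sum_B(3m_p^2-6m_p)<2n^2\le2\sum_Bm_p^2$. ∎

We will need the direction vectors of one special configuration.

**Lemma 3.3.** *Suppose that five lines through a point have equations $l_1$, $l_2$ and $l_1+\zeta l_2$, where $\zeta^3=1$. For any Hermitian metric, their direction vectors satisfy*
$$(e_1+e_2)\cdot\sum_\zeta e_\zeta\ge0 .$$

*Proof.* Put
$$u=|l_1|^2,\qquad v=|l_2|^2,\qquad \Delta=uv-|\langle l_1,l_2\rangle|^2,\qquad g=\frac{|\langle l_1,l_2\rangle|}{u+v}.$$
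Then $0\le g<\frac12$ and $\Delta/(uv)\le1-4g^2$.

The three numbers $N_\zeta=|l_1+\zeta l_2|^2$ equal $(u+v)\big(1+2g\cos(\vartheta+2\pi j/3)\big)$, $j=0,1,2$, for some $\vartheta$. Hence
$$\sum_\zeta\frac{u+v}{N_\zeta}=\frac{3(1-g^2)}{1-3g^2+2g^3\cos3\vartheta}\le\frac{3(1-g)}{(1+g)(1-2g)} .$$
We have $e_1\cdot e_\zeta=1-2\Delta/(uN_\zeta)$ and $e_2\cdot e_\zeta=1-2\Delta/(vN_\zeta)$. So the scalar product in question equals
$$6-\frac{2\Delta}{uv}\sum_\zeta\frac{u+v}{N_\zeta}\ \ge\ 6-6\,\frac{(1+2g)(1-g)}{1+g}\ \ge\ 0 .\qquad∎$$

## §4. Inflection curves and exterior products

Let $0\ne\alpha=\omega/f^a\in V_a$. Dividing $\omega$ by the common factor of its coefficients, we obtain a section $\omega_0$ of $\Omega^1(\delta+2)$ with a finite zero scheme $Z$. The degree $\delta$ of this foliation satisfies
$$\delta\le an-2.\tag{4}$$

In an affine chart, the foliation is given by a polynomial vector field $\theta$, and the ideal $I$ of $Z$ is generated by $\theta(x)$ and $\theta(y)$. In particular, $\theta(h)\in I$ for every local function $h$.

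**Definition** (*the inflection curve* [Pe]). The inflection curve is the curve of degree $3\delta$ with affine equation
$$\mathcal I=\theta(x)\,\theta^2(y)-\theta(y)\,\theta^2(x)=0 .$$

The polynomial $\mathcal I$ vanishes on every invariant line. It vanishes identically only if all leaves are straight. In that case the foliation is a pencil of lines, and all its invariant lines are concurrent. By Lemma 1.2(3) this does not happen here. Thus
$$\mathcal I=fR,\qquad R\ne0,\qquad\deg R=3\delta-n.$$
Together with (4), this gives, as in [PY],

**Lemma 4.1.** *If $a\le1/3$, then $V_a=0$.* ∎

**Lemma 4.2.** *If $p$ is not a vertex, then $R\in I_p$. If $p$ is a vertex, then $\mathfrak m_pR\subset I_p$.*

*Proof.* Outside $\mathcal A$ the assertion is clear.

Suppose that only the line $x=0$ passes through $p$. Write $\theta(x)=xP$ and $\theta(y)=Q$. Then
$$\mathcal I/x=P\,\theta(Q)-Q\,(P^2+\theta(P))\in I_p .$$

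At a vertex, choose the coordinates so that $f_p=xyg$, and write $\theta(x)=xP$ and $\theta(y)=yQ$. The lines dividing $g$ are invariant. This implies that $Q-P=cg$ and $\theta(g)=Kg$ for some polynomials $c$ and $K$. Now
$$\mathcal I=xy\big(PQ(Q-P)+P\,\theta(Q-P)-(Q-P)\,\theta(P)\big)=f_p\big(Pc\,(Q+K)+P\,\theta(c)-c\,\theta(P)\big).$$
The last two terms in the bracket lie in $I_p$, and so does $xP$. Hence $xR\in I_p$. Exchanging $x$ and $y$ gives $yR\in I_p$. ∎

For the rest of the section, let $N=5$ and $n=5k$.

Take $\alpha=\omega/f^a\in V_a$ and $\alpha'=\omega'/f^{a'}\in V_{a'}$. By Lemma 1.2(1), the section $\omega\wedge\omega'$ of $\mathcal O((a+a')n-3)$ vanishes on $\mathcal A$. We write
$$\omega\wedge\omega'=fG .$$
Let $A$ and $A'$ be the polynomials of formula (1) for $\omega$ and $\omega'$ at a vertex $p$. Since $(x\,dy-y\,dx)\wedge df_p=-m_pf_p\,dx\wedge dy$, formula (1) shows that near $p$
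$$G\in(A,\ A',\ \partial_xf_p,\ \partial_yf_p).\tag{5}$$

**Proposition 4.3.** *If $\alpha\in V_{2/5}$ and $\alpha'\in V_{4/5}$, then $\alpha\wedge\alpha'=0$.*

*Proof.* We may assume that $\alpha\ne0$. Let $\delta$, $Z$ and $R$ be associated with $\alpha$, so that $\delta\le2k-2$. The polynomial $G$ has degree $k-3$. We will show that $GR$ vanishes on $Z$, and that its degree is too small for this.

*Step I.* By (5), the polynomial $G$ vanishes at every vertex with $m_p\ne5$. Indeed, at such a vertex $A$ and $A'$ are either zero or homogeneous of positive degree. Lemma 4.2 then gives
$$GR\in I_p\ \text{ if } m_p\ne5,\qquad \mathfrak m_p\,GR\subset I_p\ \text{ if } m_p=5 .$$

*Step II.* The multiplier ideal $\mathcal J$ of the divisor $\frac25\mathcal A$ defines a finite scheme, and it equals $\mathfrak m_p$ at each point with $m_p=5$. By Nadel's theorem [Laz, Theorem 9.4.8], $H^1(\mathcal J(t))=0$ for $t\ge2k-2$. So the points of multiplicity $5$ impose independent conditions on forms of any degree $t\ge2k-2$.

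Fix one such point $p$. Choose a form $T$ of degree $4k+1-\delta\ge2k+3$ which is non-zero at $p$ and vanishes at all the other points of multiplicity $5$. Then $\Phi=TGR$ has degree $2\delta-2$, and $\Phi\in I_{p'}$ for all $p'\ne p$.

*Step III.* We use the residue theorem [GH]. Let a section of a rank two bundle $\mathcal E$ on a compact complex surface have a finite zero scheme with ideal $I$. Then the local residues of any section of $K\otimes\det\mathcal E$ add up to zero. Moreover, the residue at $p$ defines a non-degenerate pairing on $\mathcal O_p/I_p$.

For $\mathcal E=\Omega^1(\delta+2)$ we have $K\otimes\det\mathcal E=\mathcal O(2\delta-2)$. Therefore $\operatorname{Res}_p\Phi=0$. Since $\mathfrak m_p\Phi\subset I_p$, we get
$$\operatorname{Res}_p(h\Phi)=h(p)\operatorname{Res}_p\Phi=0\qquad\text{for all }h\in\mathcal O_p.$$
Hence $\Phi\in I_p$, and so $GR\in I_p$. As $p$ was arbitrary, $GR$ vanishes on the scheme $Z$.

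*Step IV.* The Koszul sequence
$$0\to\mathcal O(-2\delta-1)\to T_{\mathbb{CP}^2}(-\delta-2)\to I\to0$$
shows that $H^0(I(t))=0$ for $t\le\delta$. But $\deg GR=3\delta-4k-3\le\delta$. Thus $GR=0$, and therefore $G=0$. ∎

**Proposition 4.4.** *If $\alpha,\alpha'\in V_{3/5}$, then $\alpha\wedge\alpha'=0$.*

*Proof.* Again $\deg G=k-3$. By (5), at a vertex with $m_p=5u$ the multiplicity of $G$ is at least $3u-2\ge u$. If $G\ne0$, we intersect its proper transform with the nef class of Lemma 2.1. This gives $k-3\ge\sum\xi_pm_p/5=k$, which is absurd. ∎

## §5. Pencils and coverings of degree five

We keep $N=5$.

**Theorem 5.1.** *Let $\alpha\in V_a$ and $\alpha'\in V_{a'}$ be linearly independent, where $(a,a')$ is $(\frac25,\frac45)$ or $(\frac35,\frac35)$. Then $\alpha\wedge\alpha'\ne0$.*

*Proof.* Suppose that $\alpha\wedge\alpha'=0$. By Lemma 2.2, the results of §3 apply to $\mathcal A$.

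*Step I. The pencil.* By the Castelnuovo–de Franchis theorem, both forms are pulled back by a morphism $Y\to C$ with connected fibres onto a curve of genus at least $2$. Since $\alpha$ is an eigenform with a non-trivial character, $\mu_5$ permutes the fibres and acts non-trivially on $C$.

The morphism contracts all rational curves, so it factors through $Y'$. It descends to a morphism
$$\varphi:X\to C/\mu_5=\mathbb{CP}^1$$
with irreducible general fibre.

Choose a function $w'\neq0$ on $C$ with the same character as $w$. Write
$$\operatorname{div}(w'^5)\equiv\sum_{i=1}^r\varepsilon_iz_i\pmod5$$
on $\mathbb{CP}^1$, with $1\le\varepsilon_i\le4$. Then $r\ge3$ and $5\mid\sum\varepsilon_i$. By the Chevalley–Weil formula, the holomorphic forms on $C$ with the character of $w^{-j}$ form a space of dimension
$$\sum_i\{j\varepsilon_i/5\}-1\ \le\ r-2,\tag{6}$$
where braces denote the fractional part.

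In an affine chart $w'/w$ is a rational function on $X$. Hence
$$\sum_i\varepsilon_i\,\varphi^*z_i\equiv\sum_\ell L_\ell+\sum_pm_pE_p\pmod 5.\tag{7}$$
So each $L_\ell$ lies in one of the fibres $\varphi^*z_i$. This divides $\mathcal A$ into classes $\mathcal A_1,\dots,\mathcal A_r$.

Define $b_i\in\{1,2,3,4\}$ by $b_i\varepsilon_i\equiv1\pmod5$. By (7), each line of $\mathcal A_i$ has multiplicity congruent to $b_i$ in $\varphi^*z_i$. All other components of $\varphi^*z_i$, except possibly the curves $E_p$, have multiplicities divisible by $5$.

*Step II. Numerical relations.* Let $DH-\sum d_pE_p$ be the class of a fibre, and let $B=\{p: d_p>0\}$. By (7), we have $5\mid m_p$ for $p\in B$. Lines of different classes can meet only in $B$. Therefore
$$\sum_{p\in B}m_{p,i}\,m_{p,j}=n_in_j\qquad(i\ne j).\tag{8}$$

We also have $\sum d_p^2=D^2$, and $\sum_{p\in\ell}d_p=D$ for every $\ell\in\mathcal A$. Let $\mathcal A'\subset\mathcal A$ be any subset, with $m'_p$ lines through $p$. Then $\sum d_pm'_p=D|\mathcal A'|$, and the Cauchy–Schwarz inequality gives
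$$|\mathcal A'|^2\le\sum_{p\in B}(m'_p)^2.\tag{9}$$
By (9) and Corollary 3.2, the set $B$ contains a point $p_0$ with $m_{p_0}=5$.

For $p\in B$, the map $\varphi|_{E_p}$ has degree $d_p$. Its fibre over $z_i$ consists of $m_{p,i}$ points with multiplicities congruent to $b_i$, together with points whose multiplicities are divisible by $5$. Thus
$$d_p\ge b_im_{p,i},\qquad d_p\equiv b_im_{p,i}\pmod5,\tag{10}$$
and this fibre has at most $m_{p,i}+(d_p-b_im_{p,i})/5$ points. By the Hurwitz formula, the $r$ fibres together have at least $(r-2)d_p+2$ points. Hence
$$(4r-10)\,d_p+10\le\sum_i(5-b_i)\,m_{p,i}.\tag{11}$$

*Step III. The case $r\ge4$.* At $p_0$ the right side of (11) is at most $20$, so $d_{p_0}=1$. By (10), $b_i=m_{p_0,i}=1$ for all $i$, and so $r=5$.

Now (10) and (11) give $m_{p,i}\le d_p\le\frac25m_p-1$ for all $p\in B$. Therefore
$$m_p^2-2\sum_im_{p,i}^2-3m_p\ \ge\ \tfrac15m_p^2-m_p\ \ge\ 0 .$$
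On the other hand, apply (3) with all $c_i=1$ and all $t_i=\frac12$. Using $|S_{p,i}|\le m_{p,i}$, and (9) for each class, we obtain
$$\sum_{p\in B}\Big(m_p^2-2\sum_im_{p,i}^2-3m_p\Big)<0 .$$
This contradiction shows that $r=3$.

*Step IV. The base points for $r=3$.* By (6), the case $(a,a')=(\frac35,\frac35)$ is now excluded. So $a=\frac25$.

Up to order, $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ is one of $(1,1,3)$, $(3,3,4)$, $(4,4,2)$, $(2,2,1)$. For the first two triples, formula (6) with $j=2$ gives $0$, although $\alpha\ne0$. For the third, $(b_1,b_2,b_3)=(4,4,3)$, and (11) fails at $p_0$. Hence
$$(b_1,b_2,b_3)=(3,3,1).$$

We may assume that $n_1\ge n_2$. Then $n_1>0$. Otherwise the divisors $\varphi^*z_1$ and $\varphi^*z_2$ would both be divisible by $5$. As $\operatorname{Pic}X$ has no torsion, $\varphi$ would be a fifth power in a suitable coordinate, and its general fibre would be reducible.

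For $p\in B$ we abbreviate
$$x=m_{p,1},\qquad y=m_{p,2},\qquad z=m_{p,3},\qquad s=x+y .$$
Relations (10) and (11) give
$$x\equiv y\pmod5,\qquad 3\max(x,y)\le d_p\le s+2z-5 .$$
Since $5$ divides $m_p=s+z$, every point of $B$ is of one of the following kinds:

- (a) $s=0$ and $z\ge5$;
- (b) $(x,y,z)=(1,1,3)$;
- (c) $x=y=1$ and $z\ge8$;
- (d) $x=y=2$ and $z\ge6$;
- (e) $(x,y,z)=(3,3,4)$;
- (f) $s\ge5$ and $s+z\ge15$.

In case (b) we have $d_p=3$, and $\varphi|_{E_p}$ is totally ramified over $z_1$ and $z_2$. It is therefore the cube map in suitable coordinates, and the five lines are as in Lemma 3.3.

*Step V. A global inequality.* Apply (3) to two classes:

- $\mathcal A_1\cup\mathcal A_2$, with $c=\frac34$ and $t=1$;
- $\mathcal A_3$, with $c=1$ and $t=\frac12$.

Denote their vectors at $p$ by $S'$ and $S''$, so that $|S'|\le\frac34s$ and $|S''|\le z$. Put
$$\rho=|S'+S''|^2-\tfrac12|S''|^2,\qquad \Lambda=\tfrac92s^2+12sz+4z^2-27s-24z+24\rho .$$
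Using (9) for $\mathcal A_1\cup\mathcal A_2$ and multiplying by $8$, we get
$$\sum_{p\in B}(\Lambda+8z^2)<8n_3^2.\tag{12}$$

By (9), $n_3^2\le\sum_B z^2$. We need a second bound of the form
$$n_3^2\le\sum_{p\in B}(z^2-\gamma).\tag{13}$$
The definition of $\gamma=\gamma_p$ depends on $\kappa=n_3/n_1$.

If $\kappa\le\frac92$, put
$$\gamma=(z-\kappa x)(z-\kappa y).$$
By (8), the right side of (13) is $\kappa(n_1+n_2)n_3-\kappa^2n_1n_2=n_3^2$.

If $\kappa>\frac92$, put $\gamma=z^2$ when $s=0$. Otherwise $s\ge2$, and we put
$$\gamma=-\frac{z^2}{s-1}+3(9xy-sz).$$
By (8), the right side of (13) is then
$$\sum_{s>0}\frac{sz^2}{s-1}+3\big((n_1+n_2)n_3-9n_1n_2\big).$$
The second summand is non-negative, because $n_3\ge\frac92n_1\ge\frac92n_2$. The first is at least $n_3^2$. This follows from the Cauchy–Schwarz inequality, since $\sum sz=(n_1+n_2)n_3$ and $\sum s(s-1)\le(n_1+n_2)^2$.

So (13) holds in both cases. Combine the two bounds for $n_3^2$ with coefficients $\frac9{10}$ and $\frac1{10}$. Then (12) becomes
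$$\sum_{p\in B}\big(\Lambda+\tfrac45\gamma\big)<0.\tag{14}$$

*Step VI. Local estimates.* We show that every term of (14) is non-negative. From the definition of $\rho$, and from $\rho\ge|S'|^2-2|S'||S''|+\frac12|S''|^2$, we obtain three bounds:
$$\rho\ge-\tfrac12z^2,\qquad \rho\ge-|S'|^2\ge-\tfrac9{16}s^2,\qquad \rho\ge-(2-\sqrt2)\,|S'||S''| .$$
The third implies $24\rho\ge-10.6\,sz$. Note also that for $\kappa\le\frac92$ we have $\gamma\ge0$ whenever $x=y$.

(a) Here $S'=0$, so $\rho\ge0$, and $\gamma=z^2$. The term is at least $4.8z^2-24z\ge0$.

(b) By Lemma 3.3, $S'\cdot S''\ge0$. Hence $\Lambda=24\rho\ge0$. For $\kappa>\frac92$ we have $\gamma=0$.

(c) The second bound gives $\Lambda\ge4z^2-90>0$. For $\kappa>\frac92$ the term is at least $3.2z^2-4.8z-68.4$, which is positive for $z\ge8$.

(d) The second bound gives $\Lambda\ge4z^2+24z-252>0$. For $\kappa>\frac92$ the term is at least $\frac{56}{15}z^2+14.4z-165.6$, which is positive for $z\ge6$.

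(e) The first bound gives $\Lambda\ge64$, and $\gamma\ge0$ for both definitions.

(f) Since $s+z\ge15$,
$$27s+24z\le\tfrac1{15}(27s+24z)(s+z)=1.8s^2+3.4sz+1.6z^2 .$$
With the third bound, this gives $\Lambda\ge2.7s^2-2sz+2.4z^2$.

If $\kappa\le\frac92$, then $\gamma\ge z^2-4.5sz$, and the term is at least
$$2.7s^2-5.6sz+3.2z^2 .$$
If $\kappa>\frac92$, then $\gamma\ge-\frac14z^2-3sz$, and the term is at least
$$2.7s^2-4.4sz+2.2z^2 .$$
Both quadratic forms are positive definite.

This contradicts (14), and Theorem 5.1 is proved. ∎

## §6. Hodge types of the eigenspaces

*Proof of Theorem 1.* Let $\lambda=e^{2\pi ia}$ with $0<a<\frac12$, and let $N$ be the order of $\lambda$. We may assume that $N\mid n$. By Lemma 1.1, we must show that $V_a=0$. Suppose that $V_a\ne0$.

If $N\ge6$, then Lemmas 2.1 and 2.2 allow us to apply Corollary 3.2 to the set of vertices with $N\mid m_p$. This is a contradiction, and it recovers the bound of [XYZ]. Hence $N\le5$. By Lemma 4.1 we have $a>\frac13$, so $a=\frac25$.

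The action of $\mu_5$ on $H^1(Y)$ is defined over $\mathbb Q$. Its four non-trivial eigenspaces therefore have the same dimension. Since $V_{1/5}=0$ by Lemma 4.1, we have
$$\dim V_{4/5}=\dim V_{2/5}+\dim V_{3/5}.\tag{15}$$
So there are non-zero forms $\alpha\in V_{2/5}$ and $\alpha'\in V_{4/5}$. They are linearly independent, because their characters differ. Their exterior product is zero by Proposition 4.3 and non-zero by Theorem 5.1. This contradiction proves that $V_a=0$.

The assertion for $\operatorname{Im}\lambda<0$ follows by complex conjugation. ∎

*Proof of the Corollary.* Put $a=j/n$. We use the description of the cohomology of cyclic coverings in [Es] and [LV]. The eigenspace $\overline{V_a}$ of $H^1(Y,\mathcal O_Y)$ is
$$H^1\Big(X,\ -jH+\sum\lfloor am_p\rfloor E_p\Big).$$
By Serre duality and pushing forward to the plane, it is dual to $H^1(\mathbb{CP}^2,\mathcal J_j(j-3))$. It vanishes for $a<\frac12$ by Theorem 1. By Proposition–Example 1.3, it does not vanish for the Hesse arrangement and $a=\frac12$. ∎

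## §7. Eigenvalues of order five

*Proof of Theorem 2.* We may assume that $5\mid n$. Two linearly independent forms in $V_{3/5}$ would have zero exterior product by Proposition 4.4, contrary to Theorem 5.1. Thus $\dim V_{3/5}\le1$. By Theorem 1, $V_{2/5}=0$.

By Lemma 1.1 and (15), each eigenspace of order five has dimension $\dim V_{2/5}+\dim V_{3/5}\le1$. ∎

**Remark 7.1.** By the Lefschetz theorem, passing to a generic three-dimensional section preserves $H^1(F)$ together with its monodromy and Hodge structure. So both theorems hold for all central hyperplane arrangements of rank at least three.

**Remark 7.2.** A counterexample to the Papadima–Suciu Conjecture must have $N=5$ and
$$(\dim V_{1/5},\ \dim V_{2/5},\ \dim V_{3/5},\ \dim V_{4/5})=(0,0,1,1).$$
Its five-fold cyclic covering then has irregularity exactly $2$. Our argument does not exclude this case. For a form in $V_{3/5}$ and a form in $V_{4/5}$, the polynomials $G$ and $R$ can have degrees $2k-3$ and $4k-6$, which are too large for the proof of Proposition 4.3.
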